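\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\fcap}{\mathrm{cap}}
\newcommand{\fdem}{\mathrm{dem}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\PSC}{\mathsf{ProductSparsestCut}}
\DeclareMathOperator*{\EX}{\mathbb E}
\DeclareMathOperator{\fsp}{sp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Cheeger-type approximation for sparsest $st$-cut\\ in near-linear time}
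\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sparsest $st$-cut problem asks for the sparsest cut that puts two given vertices on opposite sides. For product demands, Krauthgamer and Wagner [ACM TALG, 2016] used semidefinite programming to find in polynomial time a cut of sparsity $O(\sqrt{\OPT})$. We improve both the guarantee and the running time. For every fixed $\eta>0$, our algorithm runs in near-linear time and finds an $st$-separating cut of sparsity at most
\[
 \Big(\frac{2\sqrt2}{\pi}+\eta\Big)\sqrt{\OPT}+O_\eta(\OPT).
\]
We also prove that, under the Small-Set Expansion Hypothesis, the constant $2\sqrt2/\pi\approx0.9003$ is the best possible in polynomial time.

Both results hold also without terminals. There the previous bound for product demands was $8\sqrt{\OPT}$, due to Trevisan [arXiv, 2013], who left near-linear time open. Even for conductance, our leading constant is smaller by a factor of $\pi$ than the one given by Cheeger's inequality.
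\end{abstract}

\section{Introduction}

The discrete Cheeger inequality gives a partitioning algorithm with two attractive features: its guarantee does not deteriorate with the size of the graph, and it runs in near-linear time. However, it requires that vertices be weighted by their degrees, and it gives no control over which vertices are separated. Earlier work removed both restrictions, at the price of solving a large semidefinite program and of much worse constants. We show that neither price has to be paid, and we determine the best achievable constant.

\paragraph{Sparsest $st$-cut.}
An instance $G=(V,\fcap,\mu)$ consists of a set $V$ of $n$ vertices, a probability distribution $\mu$ on $V$, and symmetric capacities $\fcap(u,v)\ge0$ that vanish for $u=v$ and sum to $1$ over ordered pairs. Thus $\deg(v):=\sum_u\fcap(u,v)$ is also a probability distribution. The demand between $u$ and $v$ is $\mu(u)\mu(v)$, and the total demand between distinct vertices, $D:=1-\sum_v\mu(v)^2$, is assumed positive. For $S\subseteq V$ let
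\[
 \fcap(S):=2\sum_{u\in S,\,v\in\bar S}\fcap(u,v),\qquad
 \fdem(S):=2\mu(S)\mu(\bar S),\qquad
 \fsp(S):=\frac{\fcap(S)}{\fdem(S)/D},
\]
where the \emph{sparsity} $\fsp(S)$ is $\infty$ if $\fdem(S)=0$. The problem $\PSC$ is to minimize $\fsp(S)$. In $st$-$\PSC$ we are also given terminals $s\ne t$, and $S$ must be \emph{$st$-separating}, i.e., contain exactly one of them. We write $\OPT$ for the optimum. A random $st$-separating cut separates at least half of the demand in expectation, so $\OPT\le2$.

Let $m$ be $n$ plus the number of pairs with positive capacity, and let $\tilde O(\cdot)$ hide factors polylogarithmic in $n$. Running times count arithmetic operations, and assume that before normalization the capacities and vertex weights are integers bounded by $n^{O(1)}$.

\paragraph{Cheeger-type approximation.}
When $\mu=\deg$ and there are no terminals, Cheeger's inequality \cite{AM85} yields a cut of sparsity $\sqrt{8\,\OPT}$, and an approximate eigenvector can be found in near-linear time \cite{ST14}. For arbitrary $\mu$, Trevisan \cite{Tre13} showed that the eigenvector relaxation fails, and obtained sparsity $8\sqrt{\OPT}$ from a semidefinite program with triangle inequalities. He pointed out that he had no near-linear time algorithm, even for uniform demands in irregular graphs.

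Krauthgamer and Wagner \cite{KW16} introduced the $st$-version. Their main theorem gives sparsity $O(\sqrt{\OPT})$ in polynomial time; its constant, which they did not optimize, exceeds $10^5$. They too solve a program with $\Theta(n^3)$ constraints, and they close by asking whether the fast spectral approach extends to $st$-cuts. We know of no later improvement of their theorem.

\paragraph{Multiplicative approximation.}
A separate line of work bounds the approximation ratio as a function of $n$. The ratio $O(\sqrt{\log n})$ is known for product demands \cite{ARV09}, also with terminals \cite{KW16}, and for general demands without terminals \cite{CNR25}. A recent preprint \cite{OAI26} announces that every constant ratio is NP-hard for uniform demands. Such ratios are incomparable with Cheeger-type bounds, which are stronger when $\OPT\gg1/\log n$.

\paragraph{Results.}
Put $c^*:=2\sqrt2/\pi$. Our main result, Theorem~\ref{thm:alg}, is an algorithm for $st$-$\PSC$ that runs in time $\tilde O(m)\cdot\eta^{-O(1)}$ and achieves sparsity
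\[
 (c^*+\eta)\sqrt{\OPT}+O(\eta^{-4})\cdot\OPT .
\]
Taking $\eta$ constant gives the main theorem of \cite{KW16} in near-linear time. Taking $\eta$ small makes the leading constant, as $\OPT\to0$, arbitrarily close to $c^*$. Theorem~\ref{thm:hard} shows that under the Small-Set Expansion Hypothesis no polynomial-time algorithm has a smaller leading constant. Both theorems apply also to $\PSC$. In Section~\ref{sec:concl} we additionally answer the question of \cite{KW16} on approximating the $st$-version of the Rayleigh quotient.

Technically, we look for an embedding of the vertices with short edges, whose vectors have nearly unit length and are nearly orthogonal on average. A random hyperplane then gives an almost balanced cut with the constant $c^*$. Since this cut is balanced, we can make it $st$-separating at a lower-order cost, by taking its symmetric difference with a small $st$-cut. To search for the embedding we use matrix multiplicative weights, and express each defect of the current embedding by a $\pm1$-valued \emph{test} on the vertices. If no test is correlated with the unknown optimal cut, the search succeeds. If some test is correlated with it, a few flow computations give a constant-factor approximation. This dichotomy takes the place of the triangle inequalities.

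\paragraph{Related work.}
The closest fast algorithms are those of Orecchia and Vishnoi \cite{OV11} and Orecchia, Sachdeva and Vishnoi \cite{OSV12}. The latter gives a Cheeger-type bound for balanced separator in time $\tilde O(m)$, with degree weights, no terminals, and an unspecified constant. Like them, we build on the framework of Arora and Kale \cite{AK16}, and like \cite{OSV12} we use Laplacian solvers to avoid a polynomial dependence on $1/\OPT$. Our use of flows follows the cut-improvement method of Andersen and Lang \cite{AL08}, implemented with the fair cuts of \cite{LNPS23}. Hyperplane rounding is due to Goemans and Williamson \cite{GW95}, and the same Gaussian constant governs nearly satisfiable instances of Max-Cut \cite{KKMO07,MOO10}.

Raghavendra, Steurer and Tulsiani \cite{RST12} proved that a square-root loss is necessary for balanced separator under the Small-Set Expansion Hypothesis. Their Theorem~3.5 loses a factor of $2$ in the noise rate, and would give the constant $c^*/\sqrt2$ here. Our reduction is a variant of theirs. It avoids this loss by using an unbalanced cut in the completeness case.

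\section{Basic machinery}\label{sec:basic}

We collect here three subroutines. They adapt known tools, and their proofs appear in Appendix~\ref{app:proofs}. Throughout, $1/\eta$ is a sufficiently large integer, and $n\ge1/\eta$ (otherwise add isolated vertices of weight zero). All nonzero weights and parameters have magnitude $n^{\pm O(1)}$. Each subroutine succeeds with high probability, meaning $1-n^{-c}$ for any desired constant $c$.

\subsection{Cuts with vertex rewards}

For $w:V\to\R$ write $w(S)=\sum_{v\in S}w(v)$ and $|w|(S)=\sum_{v\in S}|w(v)|$. We can minimize $\fcap(S)-w(S)$ exactly, provided the data may be perturbed.

\begin{lemma}\label{lem:cut}
Given $w:V\to\R$ and $\xi\in(0,1]$, one can find in time $\tilde O(m/\xi^3)$ a set $S$ that minimizes $\fcap'(S)-w'(S)$, for some symmetric $\fcap'$ and some $w'$ that satisfy pointwise
\[
 \tfrac12\fcap\le\fcap'\le\fcap,\qquad w-\xi|w|\le w'\le w .
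\]
The same holds when the minimum is taken over the sets that contain $s$ but not $t$, or vice versa.
\end{lemma}

\subsection{Smoothed energy}

Fix $\eps>0$, a set $V'\subseteq V$, and positive weights $\nu$ on $V'$ of total mass $N\in[\frac12,2]$. Let $|\cdot|$ denote the Euclidean norm. For an embedding $x:V'\to\R^k$, define
\[
 \norm{x}^2:=\sum_{v\in V'}\nu(v)|x_v|^2,\qquad
 \En(x):=\sum_{u,v\in V'}\fcap(u,v)|x_u-x_v|^2 .
\]
Operators on $\R^{V'}$ act on embeddings coordinatewise. The form $\En/(2\eps)$ may have very large eigenvalues, so we replace it by an approximation of its Moreau envelope, which is bounded.

\begin{lemma}\label{lem:smooth}
In time $\tilde O(m)$ one can construct a linear operator $J$ on $\R^{V'}$, applicable in time $\tilde O(m)$, such that the quadratic form $B(x):=\En(Jx)/(2\eps)+\eta^{-2}\norm{x-Jx}^2$ satisfies
\[
 \forall x,\qquad B(x)\le\min\big\{\En(x)/(2\eps),\ \eta^{-2}\norm x^2\big\}+\eta^2\norm x^2 .
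\]
\end{lemma}

\subsection{Embeddings against tests}

\begin{definition}
A \emph{test} is a map $h:V'\to\{\pm1\}$. Its mean is $\bar h:=\frac1N\sum_v\nu(v)h(v)$. For two tests $h,h'$ let
\begin{equation}\label{eq:Q}
 Q_{h,h'}(x):=B(x)+\eta^{-2}\sum_v\nu(v)\big(h(v)-\bar h\big)|x_v|^2
 +\eta^{-2}\Big|\sum_v\nu(v)h'(v)x_v\Big|^2 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:mmw}
There is a randomized procedure with $T=\lceil\eta^{-6}\ln n\rceil$ rounds and total time $\tilde O(m)\cdot\eta^{-O(1)}$ that behaves as follows. In round $j$ it outputs an embedding $x^j$ of dimension $O(\eta^{-6}\log n)$ with $\norm{x^j}^2=N$. It then receives tests $h_j,h_j'$, which may depend on $x^1,\dots,x^j$. With high probability, the forms $Q_j:=Q_{h_j,h_j'}$ satisfy
\[
 \frac1T\sum_{j}Q_j(x^j)\le\frac1T\sum_jQ_j(f)+O(\eta)
 \qquad\text{for all $f:V'\to\R$ with $\norm f^2=N$.}
\]
\end{lemma}

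\section{Cheeger-type approximation in near-linear time}\label{sec:alg}

We now state and prove our main result.

\begin{theorem}\label{thm:alg}
Given an instance of $st$-$\PSC$ and $\eta\in(0,1)$, a randomized algorithm running in time $\tilde O(m)\cdot\eta^{-O(1)}$ finds with high probability an $st$-separating cut of sparsity at most
\[
 \Big(\frac{2\sqrt2}\pi+\eta\Big)\sqrt{\OPT}+O(\eta^{-4})\cdot\OPT .
\]
\end{theorem}

\paragraph{Notation.}
We work with the ratio $\phi(S):=\fcap(S)/\fdem(S)=\fsp(S)/D$. Fix an optimal $st$-separating cut $S^*$ with $p:=\mu(S^*)\le\frac12$. Until Section~\ref{sec:finish} we assume that $\phi(S^*)>0$, that we know a number $\eps$ with $\phi(S^*)\le\eps\le(1+\eta)\phi(S^*)$, and that all subroutines succeed. In particular,
\begin{equation}\label{eq:opt}
 \fcap(S^*)\le2\eps p(1-p).
\end{equation}
Set $\alpha:=32\eps/\eta^3$.

\paragraph{Trimming.}
To bound the capacity cut by a hyperplane, we must control the lengths of the vectors with respect to $\deg$, and not only with respect to $\mu$. We therefore first discard a set of small measure, outside of which $\mu$ dominates $\deg$ up to a boundary term.

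\begin{lemma}\label{lem:trim}
In time $\tilde O(m)$ one can find $V'\subseteq V$ with $\fcap(V')\le2\alpha$ and $\mu(V')\ge1-\eta$, such that $\nu:=(\mu+\deg)\cdot\one_{V'}$ is positive on $V'$ and
\begin{equation}\label{eq:dom}
 \forall W\subseteq V,\qquad \nu(W)\le\frac4\eta\,\mu(W)+\frac2\alpha\,\fcap(W).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut} without terminals to $w=\alpha(\deg-\mu/\eta)$ and $\xi=\frac12$, and call the result $U$. Comparing $U$ with the empty set,
\[
 \tfrac12\fcap(U)\le\fcap'(U)\le w'(U)\le\alpha\big(1-\mu(U)/\eta\big),
\]
so $\fcap(U)\le2\alpha$ and $\mu(U)\le\eta$. Comparing $U$ with $U\cup W$,
\[
 w'(W\setminus U)\le\fcap'(U\cup W)-\fcap'(U)\le\fcap'(W)\le\fcap(W).
\]
Since $w'\ge\frac\alpha2(\deg-3\mu/\eta)$, this gives $\deg(W\setminus U)\le\frac3\eta\mu(W)+\frac2\alpha\fcap(W)$. Now let $V'$ consist of the vertices $v\notin U$ with $\mu(v)+\deg(v)>0$.
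\end{proof}

We use Section~\ref{sec:basic} with these $V'$ and $\nu$. Note that $N\in[1-\eta,2]$.

\paragraph{Choosing the tests.}
Run the procedure of Lemma~\ref{lem:mmw}. When it outputs $x=x^j$, compute $y=Jx$ and write $y_v=|y_v|z_v$, where $z_v$ is a unit vector (arbitrary if $y_v=0$). For $u\in V'$ let
\[
 \kappa(u):=\sum_{v\in V'}\mu(v)\,|\ip{z_u,z_v}|\in[0,1].
\]
Sample $O(\eta^{-1}\log n)$ vertices from $\mu$ conditioned on $V'$, and let $o$ be the sample with largest $\kappa$. A $[0,1]$-valued variable is at least its mean minus $\eta$ with probability at least $\eta$. Hence, with high probability,
\begin{equation}\label{eq:sample}
 \sum_{u,v\in V'}\mu(u)\mu(v)\,|\ip{z_u,z_v}|\le\kappa(o)+\eta .
\end{equation}
With the convention $\sgn0=1$, respond with the tests
\[
 h_j(v):=\sgn\big(|x_v|^2-1\big),\qquad h_j'(v):=\sgn\ip{z_o,z_v}.
\]
Let $\mathcal H$ consist of these $2T$ tests and the constant test $1$.

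\begin{definition}
A test $h$ is \emph{correlated} if $\big|\sum_v\nu(v)h(v)(\one_{S^*}(v)-p)\big|>\eta^3p$.
\end{definition}

The analysis splits according to whether $\mathcal H$ contains a correlated test. The algorithm cannot tell which case holds, so it runs the procedures for both.

\subsection{Case I: A correlated test}

\begin{lemma}\label{lem:caseI}
Given a test $h$, one can compute four $st$-separating cuts in time $\tilde O(m)\cdot\eta^{-O(1)}$, such that if $h$ is correlated then one of them has $\phi(S)\le80\eps/\eta^4$.
\end{lemma}

\begin{proof}
Define $w:=\pm\frac\alpha8(\nu h-N\bar h\mu)$ on $V$, where $\nu h$ is zero outside $V'$. For both signs, and both choices of the terminal that lies in $S$, apply Lemma~\ref{lem:cut} with $\xi=\eta^4/11$.

We have $w(V)=0$ and $w(S^*)=\pm\frac\alpha8\sum_v\nu(v)h(v)(\one_{S^*}(v)-p)$. So if $h$ is correlated, then in one of the four runs $S^*$ is feasible and $w(S^*)>4\eps p$. Let $S$ be the output of that run. Since $|w|\le\frac\alpha8(\nu+2\mu)$, inequality \eqref{eq:dom} gives
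\begin{equation}\label{eq:absw}
 \forall W\subseteq V,\qquad |w|(W)\le\frac{20\eps}{\eta^4}\,\mu(W)+\frac14\fcap(W).
\end{equation}
By \eqref{eq:opt} and \eqref{eq:absw}, both $\fcap(S^*)$ and $\xi|w|(S^*)$ are at most $2\eps p$. Therefore
\[
 \tfrac12\fcap(S)-w(S)\le\fcap'(S)-w'(S)\le\fcap'(S^*)-w'(S^*)
 \le\fcap(S^*)-w(S^*)+\xi|w|(S^*)<0 .
\]
As $w(S)=-w(\bar S)$, both $W=S$ and $W=\bar S$ satisfy $\frac12\fcap(W)<|w|(W)$. Plugging in \eqref{eq:absw} and rearranging,
\[
 \fcap(S)<\frac{80\eps}{\eta^4}\min\{\mu(S),\mu(\bar S)\}\le\frac{80\eps}{\eta^4}\,\fdem(S).\qedhere
\]
\end{proof}

\subsection{Case II: No correlated test}

\begin{lemma}\label{lem:caseII}
From $x^1,\dots,x^T$ one can compute a list of $st$-separating cuts in time $\tilde O(m)\cdot\eta^{-O(1)}$, such that if no test in $\mathcal H$ is correlated, then with high probability one of them has
\[
 \phi(S)\le(c^*+O(\eta))\sqrt\eps+O(\eps/\eta^3).
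\]
\end{lemma}

\begin{proof}
We show that one of the rounds has a good embedding, and then round it.

\paragraph{Step 0: Finding a good round.}
Define $f^*:=(\one_{S^*}-p)/\sqrt{p(1-p)}$ on $V'$. By \eqref{eq:opt}, $\En(f^*)\le2\eps$. Checking the two values of $f^*$ shows that
\[
 (f^*)^2-1=\frac{1-2p}{p(1-p)}\,(\one_{S^*}-p).
\]
Since $p\le\frac12$ and no $h\in\mathcal H$ is correlated, every $h\in\mathcal H$ satisfies
\begin{equation}\label{eq:uncorr}
 \Big|\sum_v\nu(v)h(v)f^*(v)\Big|\le\eta^3,\qquad
 \Big|\sum_v\nu(v)h(v)\big(f^*(v)^2-1\big)\Big|\le\eta^3 .
\end{equation}
For the constant test this gives $\big|\norm{f^*}^2-N\big|\le\eta^3$.

Consider the three terms of $Q_j(f^*)$ in \eqref{eq:Q}. The first is at most $1+3\eta^2$ by Lemma~\ref{lem:smooth}. In the second we may replace $f^*(v)^2$ by $f^*(v)^2-1$, because $h_j-\bar h_j$ has mean zero. It is then at most $2\eta$, by \eqref{eq:uncorr} for $h_j$ and for the constant test. The third is at most $\eta^4$. Rescaling $f^*$ to squared norm $N$ and applying Lemma~\ref{lem:mmw}, we find a round $j$ with
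\[
 Q_j(x^j)\le1+O(\eta).
\]
The algorithm performs the steps below for every round. We analyze this one, and let $x,y,z,o$ refer to it.

\begin{claim}\label{clm:good}
We have $\En(y)\le2\eps(1+O(\eta))$, $\ \norm{y-z}=O(\eta)$, and $\kappa(o)=O(\eta)$.
\end{claim}

\begin{proof}
Since $\norm x^2=N$, the second term of $Q_j(x)$ equals
\[
 \eta^{-2}\sum_v\nu(v)h_j(v)\big(|x_v|^2-1\big)=\eta^{-2}\sum_v\nu(v)\big||x_v|^2-1\big| .
\]
So all terms of $Q_j(x)$ are nonnegative, and each is at most $1+O(\eta)$. The term $B(x)$ gives the bound on $\En(y)$, and also $\norm{x-y}=O(\eta)$. The second term gives $\sum_v\nu(v)(|x_v|-1)^2=O(\eta^2)$, as $(r-1)^2\le|r^2-1|$ for $r\ge0$. Now
\[
 |y_v-z_v|=\big||y_v|-1\big|\le\big||x_v|-1\big|+|x_v-y_v|,
\]
so $\norm{y-z}=O(\eta)$ and $\norm{x-z}=O(\eta)$. Finally, using $\mu\le\nu$ on $V'$, Cauchy--Schwarz, and the third term,
\[
 \kappa(o)\le\Big\langle z_o,\sum_v\nu(v)h_j'(v)z_v\Big\rangle
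 \le\Big|\sum_v\nu(v)h_j'(v)x_v\Big|+\sqrt N\,\norm{x-z}=O(\eta).\qedhere
\]
\end{proof}

\paragraph{Step 1: Hyperplane rounding.}
Choose independently a standard Gaussian vector $g$ and a uniform $\tau\in(0,\frac12)$, and let
\[
 H:=\{v\in V':\ip{g,z_v}\ge0\},\qquad R:=\{v\in H:|y_v|\ge\tau\}.
\]
The threshold $\tau$ protects the edges near the origin, which a hyperplane alone would cut too often.

\begin{claim}\label{clm:cap}
$\EX\fcap(R)\le(1+O(\eta))\sqrt{2\eps}/\pi+O(\eps/\eta^3)$.
\end{claim}

\begin{proof}
Fix $u,v\in V'$. Put $d=|y_u-y_v|$, $r=\min\{|y_u|,|y_v|\}$ and $c=|z_u-z_v|$. From $d^2=(|y_u|-|y_v|)^2+|y_u||y_v|c^2$ we get $rc\le d$. The set $H$ separates $u$ and $v$ with probability $\theta/\pi$, where the angle $\theta=2\arcsin(c/2)$ is at most $\min\{\pi c/2,\ c+c^2\}$.
\begin{itemize}
\item If $r\ge\frac12$, then $R$ separates $u,v$ with probability $\theta/\pi\le d/(\pi r)+2d^2$, and $1/r\le1+2|1-r|$.
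\item If $r<\frac12$, then $R$ separates them only if $\tau$ falls between $|y_u|$ and $|y_v|$, or if $\tau\le r$ and $H$ separates them. This has probability at most $2d+2r\cdot c/2\le3d\le6d|1-r|$.
\end{itemize}
In both cases the probability is at most $d/\pi+6d|1-r|+2d^2$. Moreover, $(1-r)^2\le|y_u-z_u|^2+|y_v-z_v|^2$. Sum over $u,v$ with weights $\fcap(u,v)$, and use Cauchy--Schwarz and $\deg\le\nu$ on $V'$. Adding the edges that leave $V'$, we obtain
\[
 \EX\fcap(R)\le\frac1\pi\sqrt{\En(y)}+6\sqrt{2\En(y)}\,\norm{y-z}+2\En(y)+\fcap(V').
\]
Claim~\ref{clm:good} and Lemma~\ref{lem:trim} complete the proof.
\end{proof}

\begin{claim}\label{clm:dem}
$\EX\fdem(R)\ge\frac12-O(\eta)$.
\end{claim}

\begin{proof}
We have $\frac1\pi\arccos a\ge\frac12(1-|a|)$ on $[-1,1]$. Hence, by \eqref{eq:sample} and Claim~\ref{clm:good},
\[
 \EX\fdem(H)\ge\frac12\sum_{u,v\in V'}\mu(u)\mu(v)\big(1-|\ip{z_u,z_v}|\big)
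 \ge\frac{(1-\eta)^2-\kappa(o)-\eta}2=\frac12-O(\eta).
\]
Every $v\in H\setminus R$ has $|y_v-z_v|>\frac12$, so $\mu(H\setminus R)\le4\norm{y-z}^2=O(\eta^2)$. Finally, $\fdem(R)\ge\fdem(H)-2\mu(H\setminus R)$.
\end{proof}

\paragraph{Step 2: Separating the terminals.}
Lemma~\ref{lem:cut} with $w=0$ and $\xi=1$ gives an $st$-separating cut $M$ with $\fcap(M)\le2\fcap(S^*)\le\eps$. Add it to the list. If $\fdem(M)\ge\eta$, then $\phi(M)\le\eps/\eta$ and we are done, so assume $\fdem(M)<\eta$.

Let $S:=R$ if $R$ is $st$-separating, and $S:=R\triangle M$ otherwise. Then $S$ is always $st$-separating. A pair that $M$ does not separate is separated by $S$ exactly when it is separated by $R$. Therefore
\[
 \fcap(S)\le\fcap(R)+\eps,\qquad\fdem(S)\ge\fdem(R)-\eta .
\]
By Claims~\ref{clm:cap} and~\ref{clm:dem}, we have $\EX\fcap(S)\le a$ and $\EX\fdem(S)\ge b$, where
\[
 a=(1+O(\eta))\sqrt{2\eps}/\pi+O(\eps/\eta^3),\qquad b=\tfrac12-O(\eta)\ge\tfrac14 .
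\]

\paragraph{Step 3: Repetition.}
The variable $Y:=\fdem(S)/b-(1-\eta)\fcap(S)/a$ has $Y\le2$ and $\EX Y\ge\eta$. So $Y>0$ with probability at least $\eta/2$. In that event $\phi(S)<a/((1-\eta)b)$, which is the bound in the lemma. We repeat the rounding $O(\eta^{-1}\log n)$ times and add all resulting cuts to the list.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}\label{sec:finish}

If $\OPT=0$, an optimal cut is a union of connected components and is found in linear time. Otherwise $\phi(S^*)=n^{\pm O(1)}$, and we try as $\eps$ each of the $O(\eta^{-1}\log n)$ powers of $1+\eta$ in this range. For each one we trim, generate $\mathcal H$, apply Lemma~\ref{lem:caseI} to every $h\in\mathcal H$, and apply Lemma~\ref{lem:caseII}. We output the sparsest cut produced.

All rewards passed to Lemma~\ref{lem:cut} are $\alpha$ times rationals with numerator and denominator at most $n^{O(1)}$, as Section~\ref{sec:basic} requires. The total time is $\tilde O(m)\cdot\eta^{-O(1)}$. For the correct $\eps$ one of the two cases applies, so with high probability the output satisfies
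\[
 \phi(S)\le(c^*+O(\eta))\sqrt{\phi(S^*)}+O(\eta^{-4})\,\phi(S^*).
\]
Multiply by $D$, and note that $D\phi(S^*)=\OPT$ and $D\sqrt{\phi(S^*)}\le\sqrt{\OPT}$, since $D\le1$. Decreasing $\eta$ by a constant factor gives the theorem.\qed

\paragraph{Extensions.}
The same bound holds for $\PSC$: omit the terminal constraints in Lemma~\ref{lem:caseI}, and take $S=R$ in Step~2. For arbitrary rational weights, use exact minimum cuts and exact linear solves; the guarantee is unchanged, and the time is polynomial in the input length and $1/\eta$. Finally, for polynomially bounded weights we may try all $\eta=2^{-i}\ge n^{-O(1)}$. One of these is $\Theta(\OPT^{1/10})$, so sparsity $c^*\sqrt{\OPT}+O(\OPT^{3/5})$ is achievable in polynomial time.

\section{A matching lower bound}\label{sec:hard}

Let $P$ be the random-walk matrix of a regular graph on a set $V_0$ of $n_0$ vertices. In this section, norms and inner products are taken with respect to probability measures, and $V_0$ carries the uniform one. The \emph{Small-Set Expansion Hypothesis} \cite{RS10} states that for every $\zeta>0$ there is $\delta>0$ for which it is NP-hard to distinguish the following cases, where $\delta n_0$ is an integer.
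\begin{itemize}
\item[] \textsc{Yes}: some set $S_0$ of measure $\delta$ has $\ip{\one_{S_0},P\one_{S_0}}\ge(1-\zeta)\delta$.
\item[] \textsc{No}: every set $S_0$ of measure $\delta$ has $\ip{\one_{S_0},P\one_{S_0}}\le\zeta\delta$.
\end{itemize}

\begin{theorem}\label{thm:hard}
Assume the Small-Set Expansion Hypothesis.
\begin{enumerate}
\item[(a)] For every sufficiently small rational $\eps>0$, it is NP-hard to distinguish instances of $st$-$\PSC$ with $\OPT\le\eps+O(\eps^2)$ from those with $\OPT\ge c^*\sqrt\eps$.
\item[(b)] Let $0<c<c^*$ and $C$ be constants. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm achieves sparsity $c\sqrt{\OPT}+C\cdot\OPT$, either for $st$-$\PSC$ or for $\PSC$.
\end{enumerate}
\end{theorem}

The proof uses the Majority Is Stablest theorem. On a product space, let $T_r$ be the operator that independently keeps each coordinate with probability $r$ and resamples it otherwise. Let $\Inf_i(g)$ be the expected variance of $g$ in coordinate $i$. Let $\Gamma_r(q):=\Pr[X\le b,\,Y\le b]$, where $X,Y$ are standard Gaussians with correlation $r$ and $\Pr[X\le b]=q$.

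\begin{theorem}[{\cite[Theorem 4.4]{MOO10}}]\label{thm:mis}
For all $r\in(0,1)$ and $\beta\in(0,\frac12]$ there is $\tau>0$ with the following property. For every $R$, if $g:\{0,1\}^R\to[0,1]$ has mean $q$ and all influences at most $\tau$ under the $\beta$-biased measure, then $\ip{g,T_rg}\le\Gamma_r(q)+\beta$.
\end{theorem}

The derivative of $\Gamma_r(q)$ in $r$ is the density of $(X,Y)$ at $(b,b)$. This gives the classical formula
\[
 q-\Gamma_{\cos\theta}(q)=\frac1{2\pi}\int_0^\theta e^{-b^2/(1+\cos u)}\,du .
\]
The right-hand side is concave in $\theta\in[0,\frac\pi2]$, vanishes at $0$, and equals $q(1-q)$ at $\frac\pi2$. Hence
\begin{equation}\label{eq:gauss}
 \Gamma_{1-\eps}(q)\le q-\vartheta\,q(1-q),\qquad\text{where }\ 
 \vartheta:=\tfrac2\pi\arccos(1-\eps)\ge c^*\sqrt\eps\,\big(1+\tfrac\eps{12}\big).
\end{equation}

\subsection{The reduction}

Set
\[
 \beta:=\eps^3,\qquad\sigma:=1-\eps^2,\qquad\rho:=(1-\eps)\sigma^2,\qquad R:=\lceil\eps/(\beta\delta)\rceil,
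\]
where $\zeta\le\eps^2$ is sufficiently small as a function of $\eps$, and $\delta$ comes from the hypothesis. We may assume that $n_0$ exceeds any given constant. We may also assume $\delta\le2\zeta$: a random set of measure $\delta$ has $\EX\ip{\one_{S_0},P\one_{S_0}}\ge\delta^2/2$, so otherwise there are no \textsc{No} instances. Thus $R\beta\delta\in[\eps,2\eps]$, and $R\to\infty$ as $\zeta\to0$.

Let $\Omega:=V_0\cup\{\bot\}$, with mass $1-\beta$ on $\bot$ and mass $\beta$ spread uniformly on $V_0$. Let $\mathbf P$ be the operator on $\Omega^R$ that moves each coordinate other than $\bot$ by an independent step of $P$. It is self-adjoint and commutes with every $T_r$.

The vertices of the instance $G_0$ are the classes $[\omega]$ of tuples $\omega\in\Omega^R$ under permutations of the coordinates. Draw $\omega$ from $\Omega^R$, and obtain $\omega'$ from it by one step of $T_\rho\mathbf P^2$. Let $\mu$ be the law of $[\omega]$, and let $\fcap_0$ be the law of $([\omega],[\omega'])$. This construction takes polynomial time. A cut $S$ corresponds to a symmetric function $f:\Omega^R\to\{0,1\}$, and with $q=\EX f$,
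\begin{equation}\label{eq:cap0}
 \fcap_0(S)=2\big(q-\ip{f,T_\rho\mathbf P^2f}\big),\qquad\fdem(S)=2q(1-q).
\end{equation}

To form $G$, add terminals $s,t$ of weight zero, joined by an edge that contributes $6\beta$ to the capacity of every $st$-separating cut. Then delete the loops and normalize the capacities.

The normalization has little effect. Given $\omega$, each coordinate of $\omega'$ is resampled to a vertex absent from $\omega$ with probability at least $\eps\beta/2$, independently. So the loops have total capacity at most $e^{-\eps\beta R/2}\le\beta$. The same argument for two independent tuples gives $\sum_v\mu(v)^2\le\beta$. Consequently, for every cut $S$ of $G_0$,
\begin{equation}\label{eq:spG}
 \fsp(S\cup\{s\})=(1\pm O(\beta))\,\frac{\fcap_0(S)+6\beta}{\fdem(S)} .
\end{equation}

\subsection{Completeness}

\begin{lemma}\label{lem:yes}
In the \textsc{Yes} case, $G_0$ has a cut $S^*$ with $\mu(S^*)\in[\eps/2,2\eps]$ and $\fcap_0(S^*)\le(\eps+O(\eps^2))\fdem(S^*)$.
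\end{lemma}

\begin{proof}
Let $S^*$ consist of the classes of tuples with some coordinate in $S_0$. Its measure is $q=1-(1-\beta\delta)^R\in[\eps/2,2\eps]$. Condition on $[\omega]\in S^*$ and on the first index $i$ with $\omega_i\in S_0$. Then $\omega_i$ is uniform in $S_0$. It is resampled with probability $1-\rho$, and two steps of $P$ take it out of $S_0$ with probability at most $2\zeta$. Hence $\fcap_0(S^*)\le2q(1-\rho+2\zeta)\le2q(\eps+4\eps^2)$, while $\fdem(S^*)\ge2q(1-2\eps)$.
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:no}
In the \textsc{No} case, every cut $S$ of $G_0$ has $\fcap_0(S)\ge\vartheta\cdot\fdem(S)-6\beta$.
\end{lemma}

\begin{proof}
Let $f$ and $q$ be as in \eqref{eq:cap0}, and put $g:=\mathbf PT_\sigma f$. Then $g$ is symmetric and $[0,1]$-valued, its mean is $q$, and $\ip{f,T_\rho\mathbf P^2f}=\ip{g,T_{1-\eps}g}$.

Following \cite{RST12}, we sample from $\Omega^R$ in two stages. Choose $A\in V_0^R$ uniformly, then choose $z\in\{0,1\}^R$ with independent bits of mean $\beta$. Let $A_z$ have $i$th coordinate $A_i$ if $z_i=1$, and $\bot$ otherwise. Write $g_A(z):=g(A_z)$ and $q_A:=\EX_zg_A(z)$. We shall apply Theorem~\ref{thm:mis} to $g_A$, with $r=1-\eps$. Its threshold $\tau$ depends only on $\eps$.

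\paragraph{Step 1: Bounding the influences.}
Put $K:=\eps^{-3}$. For $\omega\in\Omega^{R-1}$ define $F_\omega:V_0\to[-1,1]$ by
\[
 F_\omega(a):=T_\sigma f(a,\omega)-T_\sigma f(\bot,\omega).
\]
Our first claim is a form of the reverse Poincar\'e inequality.

\begin{claim}\label{clm:grad}
If at most $R/2$ coordinates of $\omega$ differ from $\bot$, then $\norm{F_\omega}_2^2\le K\delta$.
\end{claim}

\begin{proof}
Obtain $X$ from $(\bot,\omega)$ by one step of $T_\sigma$, and let $\psi(a):=\EX[f(X)\mid X_1=a]$ for $a\in\Omega$. Then $F_\omega(a)=\sigma(\psi(a)-\psi(\bot))$. By the symmetry of $f$, we have $\EX[f(X)\mid X_i]=\psi(X_i)$ for each of the at least $R/2$ indices $i$ at which $(\bot,\omega)$ equals $\bot$. The $X_i$ are independent, so Bessel's inequality gives $\frac R2\Var\psi(X_1)\le\Var f(X)\le\frac14$.

On the other hand, $X_1$ is a uniform vertex with probability $\beta':=\eps^2\beta\le\frac12$, and is $\bot$ otherwise. Thus
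\[
 \Var\psi(X_1)\ge\beta'(1-\beta')\EX_{a\in V_0}\big(\psi(a)-\psi(\bot)\big)^2\ge\tfrac12\beta'\norm{F_\omega}_2^2 .
\]
Together, $\norm{F_\omega}_2^2\le1/(R\beta')\le\delta/\eps^3$.
\end{proof}

\begin{claim}\label{clm:four}
If $F:V_0\to[-1,1]$ has $\norm F_2^2\le K\delta$, then $\norm{PF}_4^4\le10K^2\sqrt\zeta\,\delta$.
\end{claim}

\begin{proof}
If $W,W'$ have measure at most $\delta/2$, their union lies in a set of measure $\delta$, so $\ip{\one_W,P\one_{W'}}\le\zeta\delta$. A set of measure at most $\delta$ splits into three such sets. A $[0,1]$-valued function of mean at most $\delta$ is a convex combination of indicators of sets of measure at most $\delta$. Hence $\ip{u,Pu'}\le9\zeta\delta$ for any two such functions $u,u'$.

Let $H:=(PF)^3$, so that $|H|\le1$ and $\norm H_1\le\norm{PF}_2^2\le K\delta$. Write $F=F_1+F_2$, where $F_1$ keeps the values of magnitude above $\sqrt\zeta$. Then $\norm{F_1}_1\le K\delta/\sqrt\zeta$ and $|F_2|\le\sqrt\zeta$. Taking $u=|H|/K$ and $u'=\sqrt\zeta\,|F_1|/K$, we get
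\[
 \norm{PF}_4^4=\ip{H,PF_1}+\ip{H,PF_2}\le9K^2\sqrt\zeta\,\delta+K\sqrt\zeta\,\delta.\qedhere
\]
\end{proof}

Let $\omega$ denote the last $R-1$ coordinates of $A_z$. Then
\[
 \Inf_1(g_A)=\beta(1-\beta)\EX_z\big(g(A_1,\omega)-g(\bot,\omega)\big)^2,\qquad
 g(a,\omega)-g(\bot,\omega)=\EX_{\omega'}\,(PF_{\omega'})(a),
\]
where $\omega'$ is obtained from $\omega$ by a step of $\mathbf P$. For random $A$ and $z$, the tuple $\omega'$ has the law of $\Omega^{R-1}$ and is independent of $A_1$. It violates the hypothesis of Claim~\ref{clm:grad} with probability at most $2^R\beta^{R/2}\le2^{-R}$. By symmetry, Jensen's inequality, and the two claims,
\[
 \EX_A\sum_i\Inf_i(g_A)^2\le R\beta^2\EX_{\omega'}\norm{PF_{\omega'}}_4^4\le10K^2\sqrt\zeta+R2^{-R}.
\]
For small enough $\zeta$ this is at most $\beta\tau^2$. So with probability at least $1-\beta$ over $A$, all influences of $g_A$ are at most $\tau$.

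\paragraph{Step 2: Concentration of the mean.}
The function $A\mapsto q_A$ is the image of $g$ under the $R$th tensor power of the map $\psi\mapsto\beta\psi|_{V_0}+(1-\beta)\psi(\bot)$, from $L_2(\Omega)$ to $L_2(V_0)$. This map fixes constants and preserves means. It sends a mean-zero $\psi$ to a function of squared norm $\beta^2\Var(\psi|_{V_0})\le\beta\norm\psi_2^2$. Its tensor power therefore keeps the Efron--Stein components of $g$ orthogonal, and multiplies the squared norm of each nonconstant one by at most $\beta$. Thus $\EX q_A=q$ and $\Var q_A\le\beta$.

\paragraph{Step 3: Bounding the stability.}
View $g$ as a function of the pairs $(A_i,z_i)$. On one coordinate, $T_{1-\eps}$ acts as $(1-\eps)I+\eps\Pi_0$, where $\Pi_0$ projects onto the constants. Applying the noise only to $z_i$ gives $(1-\eps)I+\eps\Pi_1$, where $\Pi_1\succeq\Pi_0$ projects onto the functions of $A_i$. Both operators are positive semidefinite, so their order passes to tensor powers. Together with Theorem~\ref{thm:mis}, inequality \eqref{eq:gauss}, and Steps 1 and 2, this yields
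\[
 \ip{g,T_{1-\eps}g}\le\EX_A\ip{g_A,T_{1-\eps}g_A}
 \le\EX_A\big[q_A-\vartheta q_A(1-q_A)\big]+2\beta
 \le q-\vartheta q(1-q)+3\beta .
\]
The lemma now follows from \eqref{eq:cap0}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

In the \textsc{Yes} case, \eqref{eq:spG} and Lemma~\ref{lem:yes} give $\OPT\le\eps+O(\eps^2)$. In the \textsc{No} case, \eqref{eq:spG}, Lemma~\ref{lem:no} and \eqref{eq:gauss} give $\OPT\ge(1-O(\eps^3))\vartheta\ge c^*\sqrt\eps$. This proves (a). It also proves (b) with terminals, since $c\sqrt\eps+O(\eps)<c^*\sqrt\eps$ for small $\eps$.

Now suppose that an algorithm as in (b) exists without terminals. Start with $W=\emptyset$. While $\mu(W)<\eps^2$, run the algorithm on $G_0$ (with loops deleted and capacities normalized), using as weights the distribution $\mu'$ obtained by conditioning $\mu$ on $\bar W$. Add to $W$ the side $S$ of the returned cut that has $0<\mu'(S)\le\frac12$. Each iteration enlarges $W$, so this takes polynomial time. At the end $\eps^2\le\mu(W)\le\frac12+\eps^2$, and so $\fdem(W)\ge\eps^2$.

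In the \textsc{No} case, Lemma~\ref{lem:no} gives $\fcap_0(W)/\fdem(W)\ge c^*\sqrt\eps-6\eps$. In the \textsc{Yes} case, $\mu'(S^*)=(1\pm O(\eps))\mu(S^*)$ in every iteration, and normalization again changes sparsities by a factor $1\pm O(\beta)$. So the optimum is always at most $\eps+O(\eps^2)$, and each returned set satisfies
\[
 \fcap_0(S)\le\lambda\cdot2a(1-a),\qquad\text{where }a=\mu(S\setminus W)\text{ and }\lambda=c\sqrt\eps+O(\eps).
\]
Let $a$ now refer to the last iteration, and let $a_0<\eps^2$ be the measure of $W$ before it. Summing over the iterations,
\[
 \fcap_0(W)\le2\lambda\big(a_0+a(1-a)\big)=\lambda\big(\fdem(W)+2a_0(a_0+2a)\big)\le\lambda(1+O(\eps^2))\,\fdem(W).
\]
For small $\eps$, the ratio $\fcap_0(W)/\fdem(W)$ therefore distinguishes the two cases.\qed

\section{Concluding remarks}\label{sec:concl}

As a possible route to a spectral algorithm, Krauthgamer and Wagner \cite{KW16} proposed minimizing the Rayleigh quotient over \emph{$st$-sandwiching} maps, those with $f(s)\le f(v)\le f(t)$ for all $v$. In our notation the quotient is
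\[
 \mathcal R(f):=\frac{\sum_{u,v}\fcap(u,v)(f(u)-f(v))^2}{\sum_{u,v}\mu(u)\mu(v)(f(u)-f(v))^2},
\]
and the normalized Laplacian corresponds to $\mu=\deg$. They asked whether its minimum can be approximated within a constant factor in polynomial time. Theorem~\ref{thm:alg} does not need this, but a variant of their projection and clipping argument answers the question.

\begin{proposition}
The minimum of $\mathcal R$ over $st$-sandwiching maps admits a randomized polynomial-time $O(1)$-approximation.
\end{proposition}

\begin{proof}
Relax the values $f(v)$ to vectors $x_v$ with $|x_v-x_s|^2+|x_v-x_t|^2\le|x_s-x_t|^2$, and solve the resulting semidefinite program. After a similarity, $x_s=0$ and $x_t=(1,0,\dots,0)$. The constraint then gives $x_v=(y_v,z_v)$ with $y_v\in[0,1]$ and $|z_v|\le\frac12$. For a standard Gaussian $g$, let $\psi_v$ be $\ip{g,z_v}$ clipped to $[0,1]$. Since $\psi_s=\psi_t=0$, the maps
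\[
 f_0=y,\qquad f_1=y+(1-y)\psi,\qquad f_2=y(1-\psi)
\]
are $st$-sandwiching. Let $d_{uv}:=\sum_i(f_i(u)-f_i(v))^2$. From $|f_i(u)-f_i(v)|\le|y_u-y_v|+|\psi_u-\psi_v|$ we get $\EX d_{uv}\le6|x_u-x_v|^2$.

With probability above $\frac15$, we have $|\ip{g,z_u}|\le1$, $|\ip{g,z_v}|\le1$ and $|\ip{g,z_u-z_v}|\ge|z_u-z_v|$. Then one of $g$ and $-g$ gives $|\psi_u-\psi_v|\ge\frac12|z_u-z_v|$. As $f_1-f_2=\psi$, it follows that $d_{uv}\ge\frac18|x_u-x_v|^2$ with probability at least $\frac1{10}$.

Make $O(\log n)$ independent trials. With high probability, this lower bound holds for every pair in at least a $\frac1{20}$ fraction of them. With probability at least $\frac12$, the sum of all numerators is at most twice its mean. The best of the maps is then within a constant factor of the relaxation.
\end{proof}

Our results determine the first-order term of the best polynomial-time guarantee, and leave a gap in the second. We do not know whether sparsity $c^*\sqrt{\OPT}+O(\OPT)$ is achievable. It would also be interesting to prove Theorem~\ref{thm:hard} without the Small-Set Expansion Hypothesis.

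\appendix

\section{Deferred proofs from Section~\ref{sec:basic}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
A source--sink cut in an undirected network is \emph{$(1+\xi)$-fair} if some feasible flow sends across every cut edge, from the source side, at least a $1/(1+\xi)$ fraction of its capacity. For polynomially bounded capacity ratios, such a cut can be found with high probability in time $\tilde O(m/\xi^3)$ \cite{LNPS23}. If we lower the capacity of each cut edge to its flow, the flow stays feasible and saturates the cut. So a fair cut is an exact minimum cut after each capacity is divided by some factor in $[1,1+\xi]$.

Give each edge $\{u,v\}$ capacity $2\fcap(u,v)$. Join a new source to each $v$ with $w(v)>0$, with capacity $w(v)$. Join each $v$ with $w(v)<0$ to a new sink, with capacity $(1+\xi)|w(v)|$. Compute a fair cut and lower the capacities as above. Let $\fcap'$ describe the lowered original edges, and let $w'(v)$ be the lowered capacity of the new edge at $v$, with the sign of $w(v)$. These satisfy the stated bounds. The cut with source side $S$ has value $\fcap'(S)-w'(S)$ plus a constant, which proves the first assertion.

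For the version with terminals, use $s$ and $t$ themselves as source and sink. Their rewards only contribute a constant, so we add no edges for them and set $w'=w$ there.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
It suffices to treat scalar maps $f$. Let $\Delta:=\mathrm{diag}(\nu)$, let $L$ be the matrix of $\En$, and put $A:=L/(2\eps)+\eta^{-2}\Delta$. This is a Laplacian plus a positive diagonal, with condition number $n^{O(1)}$. For such a matrix, the solvers of \cite{ST14,PS14} construct with high probability, in time $\tilde O(m)$, a symmetric linear operator $Z$ that can be applied in time $\tilde O(m)$ and satisfies
\[
 (1-\eta^2)A^{-1}\preceq Z\preceq(1+\eta^2)A^{-1}.
\]
Define $Jf:=Zb$, where $b:=\eta^{-2}\Delta f$.

The quadratic function $\Psi(y):=\En(y)/(2\eps)+\eta^{-2}\norm{f-y}^2$ is minimized at $y_0=A^{-1}b$, and $\Psi(y)=\Psi(y_0)+(y-y_0)^\top A(y-y_0)$. Therefore
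\[
 B(f)=\Psi(Zb)\le\Psi(y_0)+\eta^4\,b^\top A^{-1}b\le\min\{\Psi(f),\Psi(0)\}+\eta^2\norm f^2,
\]
where the last step uses $A^{-1}\preceq\eta^2\Delta^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mmw}]
With $\Delta=\mathrm{diag}(\nu)$, let $M_j$ be the symmetric matrix defined by $a^\top M_ja=Q_j(\Delta^{-1/2}a)$. Each of the three terms in \eqref{eq:Q} has magnitude at most $2\eta^{-2}\norm x^2$. So $M_j$ has operator norm at most $\Lambda:=6\eta^{-2}$. It can be applied to a vector in time $\tilde O(m)$, since $J$ and its transpose can. Put
\[
 W_j:=\exp\Big(-\frac{\eta^3}\Lambda\sum_{i<j}M_i\Big),\qquad X_j:=W_j/\tr W_j .
\]
The regret bound for matrix multiplicative weights \cite{AK16}, valid for every sequence of symmetric matrices of norm at most $\Lambda$, states that
\[
 \frac1T\sum_j\tr(M_jX_j)\le\lambda_{\min}\Big(\frac1T\sum_jM_j\Big)+\Lambda\Big(\eta^3+\frac{\ln n}{\eta^3T}\Big).
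\]
The last term is at most $12\eta$. It thus suffices to output $x^j$ such that $Q_j(x^j)\le N\tr(M_jX_j)+O(\eta)$, whichever tests are then chosen.

The exponent of $W_j$ has norm at most $\eta^3T$. Hence a Taylor polynomial $Y$ of degree $O(\eta^3T)$ approximates $W_j^{1/2}$ within a factor $1\pm\eta^3$ on every eigenvector. Let $\hat x_v$ be the rows of $\sqrt{N/\tr Y^2}\,\Delta^{-1/2}Y$. Then $\norm{\hat x}^2=N$, and for every choice of tests,
\[
 Q_j(\hat x)=N\tr(M_jY^2)/\tr Y^2=N\tr(M_jX_j)\pm O(\eta^3\Lambda).
\]

Multiply this matrix on the right by a fresh Gaussian matrix with $k=O(\eta^{-6}\log n)$ columns and entries of variance $1/k$, and call the new rows $\tilde x_v$. The form $B$ is a sum of at most $n$ squares of linear functionals that were fixed in advance. So the Johnson--Lindenstrauss lemma gives, with high probability,
\[
 B(\tilde x)\le(1+\eta^3)B(\hat x),\qquad
 \big|\ip{\tilde x_u,\tilde x_v}-\ip{\hat x_u,\hat x_v}\big|\le\eta^3|\hat x_u||\hat x_v|\quad\forall u,v\in V'.
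\]
Passing from $\hat x$ to $\tilde x$ then increases each of the first two terms of \eqref{eq:Q} by at most $2\eta N$, and the third by at most $\eta\big(\sum_v\nu(v)|\hat x_v|\big)^2\le\eta N^2$. These bounds hold for all tests simultaneously, so the tests may depend on $\tilde x$.

Let $x^j$ be $\tilde x$ rescaled to squared norm $N$. The factor is $1\pm O(\eta^3)$, which changes $Q_j$ by $O(\eta)$. Because of this rescaling, $\tr Y^2$ need not be computed. We only apply $Y$ to $k$ vectors, which takes time $\tilde O(m)\cdot\eta^{-O(1)}$.
\end{proof}

\end{document}
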